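\documentclass{amsart}
\usepackage{amsthm}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\ghdim}{gh.dim.}
\DeclareMathOperator{\wdim}{w.dim.}
\DeclareMathOperator{\Rdim}{Rouq.dim.}
\DeclareMathOperator{\cdim}{con.dim.}
\DeclareMathOperator{\rgldim}{r.gl.dim.}
\DeclareMathOperator{\pdim}{proj.dim.}
\DeclareMathOperator{\fdim}{flat\ dim.}
\DeclareMathOperator{\cfdim}{con.\ flat\ dim.}
\DeclareMathOperator{\pd}{pd}

\newcommand{\cat}[1]{\mathcal{#1}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{The constructible flat dimension of rings and ring spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}


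\begin{abstract}
We determine exactly how the ghost dimension of a ring spectrum is
related to the maximal constructible flat dimension of its modules.
Hovey and Lockridge proved that the two agree for ordinary rings, and
left the general case open.  We show that, once the ghost dimension is
positive, the other invariant can take any larger value, including
infinity, and can do so independently on the left and on the right.
\end{abstract}

\maketitle

\section*{Introduction}

In~\cite{HL-weak}, Hovey and Lockridge compared three candidates for
the weak dimension of a ring spectrum, or $S$-algebra, $E$.  Their main
theorem~\cite[Theorem~2.10]{HL-weak} gives inequalities between these
candidates, and recovers the weak dimension of an ordinary ring from
its derived category.  In this paper we sharpen those inequalities to a
complete list of the values that the three dimensions can take.

Each of the candidates counts steps in the derived category
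$\cat{D}(E)$.  The \textbf{ghost dimension}, $\ghdim E$, is the number
of steps needed to build every compact object from projective objects.
The \textbf{Rouquier dimension}, $\Rdim E$, is defined in the same way,
but only compact projective objects may be used.  The third candidate
is the number of steps needed to build every object, compact or not,
from flat objects.  It is the supremum of the constructible flat
dimensions of all $E$-modules, and we call it the
\textbf{constructible dimension}, $\cdim E$.  Building every object
from projective objects gives instead the \textbf{right global
dimension}, $\rgldim E$.  The theorem of Hovey and Lockridge says that
\[
\ghdim E\leq \cdim E\leq \wdim E_{*}
\quad \text{and} \quad \ghdim E\leq \Rdim E,
\]
that the first two inequalities are equalities for ordinary rings, and
that the last is an equality when $E_{*}$ is coherent.

The last inequality is in fact always an equality.  This is not new; it
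is a case of a result of Bondal and Van den
Bergh~\cite[Proposition~2.2.4]{BvdB}.  The real issue is therefore the
constructible dimension, about which~\cite{HL-weak} leaves three
questions.  Is $\cdim E=\ghdim E$?  Is $\cdim E$ left-right symmetric?
And does the constructible flat dimension of a single module agree with
its flat dimension, which is defined using phantom maps?  The last
question is raised again in~\cite{HL-hom}.  The closest later work we
know of does not decide them.  Yang~\cite{Yang} extends the theorem
for ordinary rings to tensor triangulated categories with a compact
tilting generator.  Stevenson~\cite{Stevenson} separates Rouquier
dimension from global dimension, but does so with von Neumann regular
rings, whose constructible dimension is $0$.

The answer to all three questions is no.  Our main result,
Theorem~\ref{thm-main}, says that a triple $(a,b,c)$ of elements of
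$\{0,1,\dotsc ,\infty \}$ is equal to
\[
(\ghdim E,\ \cdim E,\ \rgldim E)
\]
for some $E$ if and only if $a\leq b\leq c$ and $b=0$ whenever $a=0$.
It also says that, if $a\geq 1$, then $\cdim E$ and $\cdim E^{\op}$ can
be any two values that are at least $a$.  In particular, an $S$-algebra
of ghost dimension $1$ can have infinite constructible dimension.  The
examples are close to ordinary rings, in that their homotopy is
concentrated in degrees $0$ and $-1$.  For a single module, the two
flat dimensions already differ over a commutative ring with sixteen
elements (Theorem~\ref{thm-ring}).

The idea is to start with the representations of a totally ordered set.
These have weak dimension at most $1$, but their global dimension can
be large, by work of Osofsky~\cite{Osofsky-CH} and
Mitchell~\cite{Mitchell-cd}.  We replace the usual projective
generators by a set of interval modules.  This set is plentiful enough
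to keep the ghost dimension equal to $1$, but so sparse that all flat
objects are projective.  The constructible dimension is then forced up
to the global dimension.

The same method settles a point raised in~\cite[Section~3]{HL-hom}.
The weak dimension of a right perfect ring equals its right global
dimension, and Hovey and Lockridge looked for an analogue for
$S$-algebras.  Theorem~\ref{thm-perfect} gives an $E$ such that $E_{*}$
is perfect, $\ghdim E\leq 3$, and $\rgldim E=\infty$.  Our examples do
not decide whether $\cdim E=\ghdim E$ when $E$ is commutative or when
$E_{*}$ is Noetherian.

Throughout, $k=\F_{2}$, which spares us all signs.  Modules are right
modules and complexes are graded homologically.  All of our examples
are DG algebras over $k$.  By~\cite{Shipley}, such a DG algebra $E$ has
an associated $S$-algebra $HE$, with an equivalence
$\cat{D}(HE)\simeq \cat{D}(E)$ taking $HE$ to $E$, and similarly for
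left modules.  We do not distinguish between $E$ and $HE$.

\section{Flat dimension and constructible flat dimension}\label{sec-flat}

We begin with the definitions, allowing more than one generator.  Let
$\cat{T}$ be a triangulated category with coproducts, and let $G$ be a
set of compact generators.  Write $G_{*}$ for the graded category with
objects $G$ and morphisms $\cat{T}(g,h)_{*}$, and $X_{*}$ for the
$G_{*}$-module $g\mapsto \cat{T}(g,X)_{*}$.  We use the standard
homological algebra of modules over a category~\cite{Mitchell-rings},
and write $\pd$ for the projective dimension of such a module.

A map $f$ is a \textbf{ghost} if $f_{*}=0$, and is \textbf{phantom} if
its composite with every map from a compact object is zero.  An object
$X$ is \textbf{projective} or \textbf{flat} if $X_{*}$ is.  The
projective objects are the retracts of coproducts of suspensions of
elements of $G$, and for these we put $\pdim X=0$.  For $n>0$, we write
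$\pdim X\leq n$ if $X$ is a retract of the middle term of an exact
triangle
\[
Y\to \widetilde{X}\to P\to \Sigma Y
\]
with $\pdim Y\leq n-1$ and $P$ projective.  Replacing projective
objects by flat objects defines the \textbf{constructible flat
dimension}, $\cfdim X$.  The \textbf{flat dimension}, $\fdim X$, is the
least $n$ such that all composites of $n+1$ ghosts out of $X$ are
phantom.  We put
\[
\ghdim \cat{T}=\sup_{X \text{ compact}}\pdim X, \qquad
\cdim \cat{T}=\sup_{X}\cfdim X,
\]
leaving $G$ understood.  Taking $\cat{T}=\cat{D}(E)$ and $G=\{E\}$
gives $\ghdim E$ and $\cdim E$, and in this case
$\rgldim E=\sup_{X}\pdim X$.

The next proposition collects the known results we need.

\begin{proposition}\label{prop-known}
\begin{enumerate}
\item For any $\cat{T}$ and $G$, we have $\pdim X\leq n$ if and only if
all composites of $n+1$ ghosts out of $X$ vanish.  Moreover,
$\pdim X\leq \pd X_{*}$.
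\item For $X\in \cat{D}(E)$, we have
$\fdim X\leq \cfdim X\leq \pdim X$, and $\fdim X=0$ if and only if $X$
is flat.
\item We have $\ghdim E=\sup_{X}\fdim X=\ghdim E^{\op}$.
\item For an ordinary ring $R$, we have $\ghdim R=\cdim R=\wdim R$, and
$\rgldim R$ is the usual right global dimension.
\end{enumerate}
\end{proposition}

The first statement of part~(1) is~\cite[Theorem~3.5]{Christensen}, and
the second follows from it by induction.  The claim about global
dimension is in~\cite{HL-ghost}, and the rest
is in~\cite[Section~2]{HL-weak}.

We use two standard facts to control flat objects.  The first is the
version for several generators of an implication
in~\cite[Proposition~2.3]{HL-weak}, and the second is an argument of
Bass~\cite{Bass}.

\begin{lemma}\label{lem-flat}
\begin{enumerate}
\item Suppose every map from a compact object to $X$ factors through a
finite coproduct of suspensions of elements of $G$.  Then $X$ is flat.
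\item Suppose $G_{*}=\bigl(\bigoplus_{g}k\cdot 1_{g}\bigr)\oplus J$ for
a graded ideal $J$, and that in every sequence
$g_{0}\to g_{1}\to \dotsb$ of homogeneous maps in $J$, some composite
$g_{0}\to g_{i}$ is zero.  Then every flat object is projective, so
$\cfdim X=\pdim X$ for all $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
For part~(1), let $P$ and $P'$ be finite coproducts of suspensions of
generators, and suppose a composite $P'\to P\to X$ is zero.  Then
$P\to X$ factors through the cofiber of $P'\to P$, which is compact.
So it factors through another such finite coproduct $P''$, in such a
way that $P'\to P''$ is zero.  This is the equational criterion for the
flatness of $X_{*}$.

For part~(2), we first show that $N=NJ$ implies $N=0$.  Write a
homogeneous element $\xi \in N$ as a finite sum $\sum \xi_{i}a_{i}$
with $a_{i}\in J$, do the same for each $\xi_{i}$, and continue.  If
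$\xi \neq 0$, the resulting finitely branching tree has arbitrarily
long paths from the root with nonzero composite.  K\"onig's lemma then
contradicts the hypothesis.

Now let $F$ be a flat module.  Lift a homogeneous basis of $F/FJ$ to
obtain a map $P\to F$ from a free module that is an isomorphism modulo
$J$.  Its cokernel vanishes by the previous paragraph.  If $K$ is its
kernel, flatness of $F$ makes $0\to K/KJ\to P/PJ\to F/FJ$ exact.  Hence
$K=KJ$, and so $K=0$.
\end{proof}

We can now give the example asked for after~\cite[Theorem~2.6]{HL-weak}.

\begin{theorem}\label{thm-ring}
Let $R=k[x,y]/(x^{2},y^{2})$.  There is a three-term complex $X$ of
countably generated free $R$-modules with $\fdim X=1$ and $\cfdim X=2$.
\end{theorem}

Thus the two flat dimensions, which have the same supremum over any
ordinary ring, need not agree object by object.

\begin{proof}
The $k[t]$-module $V=k[t,t^{-1}]$ is not projective, but it is the
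union of the free submodules $V_{j}=t^{-j}k[t]$.  Choose a nonsplit
extension of $V$ by a countable $k[t]$-module $W$.  As a vector space
the extension is $V\oplus W$, with $t(v,w)=(tv,c(v)+tw)$ for some
$k$-linear $c\colon V\to W$.  It splits over a submodule $V'$ of $V$ if
and only if there is a $k$-linear $\phi \colon V'\to W$ with
\begin{equation}\label{eq-split}
\phi t+t\phi =c \quad \text{on } V'.
\end{equation}
So~\eqref{eq-split} has a solution on each $V_{j}$, but not on $V$.

Write $D=x\otimes 1+y\otimes t$, and let $X$ be the complex
\[
R\otimes V\xrightarrow{d_{2}}(R\otimes V)\oplus (R\otimes W)
\xrightarrow{d_{1}}R\otimes W
\]
in degrees $2,1,0$, where $d_{2}(v)=(Dv,(xy\otimes c)v)$ and
$d_{1}(v,w)=Dw$.  Replacing $V$ by $V_{j}$ gives a subcomplex $X(j)$.
For any $k$-linear $\phi \colon V'\to W$, the map
$\theta_{\phi}=x\otimes \phi +y\otimes t\phi$ satisfies
\[
\theta_{\phi}D=xy\otimes (\phi t+t\phi) \quad \text{and} \quad
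D\theta_{\phi}=0.
\]
If $\phi$ solves~\eqref{eq-split} on $V_{j}$, the change of basis
$(v,w)\mapsto (v,w+\theta_{\phi}v)$ therefore splits $X(j)$ into two
complexes of free modules with two terms each.  Hence
$\pdim X(j)\leq 1$.  Every map from a perfect complex to $X$ factors
through some $X(j)$, so $\fdim X\leq 1$.

Next let $Z=\ker d_{1}$, and let $Y$ be the complex
$Z\hookrightarrow X_{1}$ in degrees $2$ and $1$.  There is a chain map
$X\to Y$ given by $d_{2}$ in degree $2$ and the identity in degree $1$,
and there is a projection $Y\to \Sigma^{2}Z$.  The only homology of $Y$
is $X_{1}/Z$, in degree $1$, so both maps are ghosts.  Suppose their
composite is zero.  Then it is null-homotopic, so there is a map
$e\colon X_{1}\to Z$ with $ed_{2}=d_{2}$.  Write the second component
of $e(v,w)$ as $\theta v+\theta 'w$.  Both $\theta$ and $\theta '$ take
values in the kernel of $D$ on $R\otimes W$, which is
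\[
\{x\otimes w+y\otimes tw+xy\otimes w' \mid w,w'\in W\}.
\]
It follows that $\theta '$ vanishes on $xy\otimes W$, and that
$\theta =\theta_{\phi}+xy\otimes \psi$ for some $k$-linear maps
$\phi ,\psi \colon V\to W$.  The second component of $ed_{2}=d_{2}$ now
reads $\theta_{\phi}D=xy\otimes c$.  This solves~\eqref{eq-split} on
$V$, which is impossible.

Since $X$ has three terms, we conclude that $\pdim X=2$.
Lemma~\ref{lem-flat}(2) gives $\cfdim X=2$.  In particular $X$ is not
flat, so $\fdim X=1$.
\end{proof}

\section{Ring spectra from ordered sets}\label{sec-ordered}

The ring in Theorem~\ref{thm-ring} has infinite ghost dimension.  To
separate $\ghdim E$ from $\cdim E$, we need categories in which all of
the compact objects are under control.  Ours will come with infinitely
many generators, so we first explain how to return to a single one.

Let $A$ be a small DG category over $k$.  We always take the
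representable modules as the generators of $\cat{D}(A)$.  The direct
sum $\bigoplus_{g,h}A(g,h)$ is a DG algebra under composition, in
general without unit.  Let $A^{+}$ be the result of adjoining a unit to
it, and note that $(A^{+})^{\op}=(A^{\op})^{+}$.

\begin{proposition}\label{prop-unit}
Suppose $A$ is a small DG category and $E=A^{+}$.
\begin{enumerate}
\item There is a full embedding $\cat{D}(A)\subseteq \cat{D}(E)$ that
preserves $\pdim$ and $\cfdim$.
\item Every compact object of $\cat{D}(E)$ is a retract of $C\oplus P$,
where $C$ is compact in $\cat{D}(A)$ and $P$ is compact and projective.
\item We have $\ghdim E=\ghdim \cat{D}(A)$ and
$\cdim E=\cdim \cat{D}(A)$.
\item Suppose that, for every map $Q\to Y$ in $\cat{D}(A)$ with $Q$
projective and $Q_{*}\to Y_{*}$ onto, the cofiber has $\pdim$ at most
$n$.  Then $\rgldim E\leq n+1$.
\end{enumerate}
\end{proposition}

\begin{proof}
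The identity maps of $A$ give orthogonal idempotents $e_{g}\in E$.  For
a DG $E$-module $X$, let $\rho X=\bigoplus_{g}Xe_{g}\subseteq X$.  A DG
$A$-module is the same thing as a DG $E$-module with $\rho X=X$, and
the representable modules are the $e_{g}E$.  The functor $\rho$ is
right adjoint to the inclusion, is exact, and commutes with homology
and colimits.  So the adjunction passes to derived categories, where
the inclusion is fully faithful.

Since $\rho E=\bigoplus_{g}e_{g}E$, both $\rho$ and the inclusion
preserve projective objects.  The corresponding functors on graded
modules preserve projectives and filtered colimits, so they preserve
flat modules.  Hence neither functor increases $\pdim$ or $\cfdim$,
and part~(1) follows.

A compact $E$-module is a retract of a semifree module $X$ with a
finite basis.  There is a finite sum $e$ of the $e_{g}$ such that all
matrix entries of the differential of $X$ lie in the subalgebra
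$eEe\times k(1-e)$.  Then $X=C\oplus P$, where $C$ is built from
finitely many suspensions of $eE$, and $P=V\otimes (1-e)E$ for a
finite-dimensional complex of vector spaces $V$.  This proves part~(2).
The compact objects of $\cat{D}(A)$ lie in the thick subcategory
generated by the $e_{g}E$, so they are compact in $\cat{D}(E)$.  The
equality of ghost dimensions now follows from parts~(1) and~(2).

For any $X$ there is an exact sequence
\[
0\to (\rho X)_{*}\to X_{*}\to (X/\rho X)_{*}\to 0.
\]
The last term is a sum of suspensions of $k=E_{*}/\rho E_{*}$.  This
module is flat, being the filtered colimit of the projective modules
$E_{*}/eE_{*}$, for $e$ a finite sum of the $e_{g}$.  Thus $X$ is flat
if $\rho X$ is.  Now suppose $\cfdim \rho X\leq n$, where $n\geq 1$.
There is an exact triangle
\[
Y\to \rho X\oplus Z\to F\to \Sigma Y
\]
in $\cat{D}(A)$ with $\cfdim Y\leq n-1$ and $F$ flat.  Let $F'$ be the
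cofiber of the composite $Y\to \rho X\oplus Z\to X\oplus Z$.  Then
$\rho F'\cong F$, so $F'$ is flat and $\cfdim X\leq n$.  This completes
the proof of part~(3).

For part~(4), let $X\in \cat{D}(E)$.  Lifting a homogeneous basis of
$(X/\rho X)_{*}$ to $X_{*}$ gives a map $L\to X$ from a free
$E$-module.  Choose also a projective $L'\in \cat{D}(A)$ and a map
$L'\to \rho X$ with $L'_{*}\to (\rho X)_{*}$ onto.  Put
$P=L\oplus L'$, and let $X'$ be the cofiber of $P\to X$.  The map
$P/\rho P\to X/\rho X$ is a quasi-isomorphism, so $X'\cong \rho X'$ is
the cofiber of $\rho P\to \rho X$.  By hypothesis, $\pdim X'\leq n$.
Every ghost out of $X$ factors through $X'$, so all composites of $n+2$
ghosts out of $X$ vanish.
\end{proof}

Now let $\Gamma$ be a totally ordered set.  A
\textbf{$\Gamma$-module} $N$ is a functor from $\Gamma^{\op}$ to
$k$-vector spaces, so it has restriction maps $N(y)\to N(x)$ for
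$x\leq y$.  Let $\cat{D}(\Gamma)$ be the derived category of
$\Gamma$-modules.  For a convex subset $S$ of $\Gamma$, let $k_{S}$ be
the module that is constant with value $k$ on $S$ and zero elsewhere.
The representable modules are the $p_{y}=k_{(-\infty ,y]}$.  For $x<y$,
we call
\[
I(x,y)=p_{y}/p_{x}=k_{(x,y]}
\]
the \textbf{interval} with endpoints $x$ and $y$.  It is a compact
object of $\cat{D}(\Gamma)$, and its resolution $p_{x}\to p_{y}$ gives
a natural long exact sequence
\begin{equation}\label{eq-les}
\dotsb \to H_{j+1}X(x)\to \cat{D}(\Gamma)(\Sigma^{j}I(x,y),X)
\to H_{j}X(y)\to H_{j}X(x)\to \dotsb .
\end{equation}
In particular, the only nonzero groups of maps between suspensions of
intervals are
\begin{equation}\label{eq-hom}
\begin{aligned}
\Hom (I(x,y),I(x',y'))&=k &&\text{if } x\leq x'<y\leq y',\\
\Ext^{1}(I(x,y),I(x',y'))&=k &&\text{if } x'<x\leq y'<y.
\end{aligned}
\end{equation}
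The graded endomorphism ring of an interval is $k$, and no interval is
a retract of a suspension of another.  So, for any set $G$ of
intervals, the maps between distinct elements of $G$ span an ideal $J$,
and $G_{*}=\bigl(\bigoplus_{g}k\cdot 1_{g}\bigr)\oplus J$.

Our lower bounds all come from the theorem of
Mitchell~\cite{Mitchell-cd} that, over a directed set $S$ of cofinality
$\aleph_{n}$, where $0\leq n<\infty$, the constant module $k_{S}$ has
projective dimension $n+1$.  We use it in the following form.

\begin{lemma}\label{lem-Mitchell}
Suppose $\Gamma$ is a totally ordered set and $0\leq n<\infty$.  If $S$
is an initial segment of $\Gamma$ of cofinality $\aleph_{n}$, then the
$\Gamma$-module $k_{S}$ is flat and $\pd k_{S}=n+1$.  If
$|\Gamma |\leq \aleph_{n}$, then $\pd N\leq n+2$ for every
$\Gamma$-module $N$.
\end{lemma}

\begin{proof}
The module $k_{S}$ is the filtered union of the $p_{x}$ for $x\in S$,
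so it is flat.  Extension by zero from $S$ to $\Gamma$ is exact and is
left adjoint to restriction, which is exact and essentially surjective.
So it preserves projective dimension, and Mitchell's theorem gives
$\pd k_{S}=n+1$.

Every submodule of $p_{y}$ has the form $k_{S}$ for an initial segment
$S$.  If $|\Gamma |\leq \aleph_{n}$, then $S$ is empty, has a largest
element, or has cofinality $\aleph_{j}$ for some $j\leq n$.  Hence
every quotient of $p_{y}$ has projective dimension at most $n+2$.
Baer's criterion and dimension shifting extend this bound to all
modules.
\end{proof}

Let $\cat{T}(\Gamma)$ be the full subcategory of $\cat{D}(\Gamma)$
consisting of those $X$ for which each class in each $H_{j}X(y)$
restricts to zero in $H_{j}X(x)$ for some $x\leq y$.  This is the
kernel of the exact functor $\colim_{\Gamma^{\op}}$, so it is a
localizing subcategory.

\begin{lemma}\label{lem-compact}
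The intervals are compact generators of $\cat{T}(\Gamma)$, and every
compact object of $\cat{T}(\Gamma)$ is a finite coproduct of
suspensions of intervals.
\end{lemma}

\begin{proof}
The intervals lie in $\cat{T}(\Gamma)$.  By~\eqref{eq-les}, every
nonzero homology class of an object of $\cat{T}(\Gamma)$ comes from a
map out of a suspension of an interval.  So the intervals generate.

A compact object therefore lies in the thick subcategory generated by
the intervals with endpoints in some finite set
$x_{0}<\dotsb <x_{r}$.  This subcategory is generated by the
$I(x_{0},x_{j})$.  By~\eqref{eq-hom}, their sum has no self-extensions,
and its endomorphism ring is the path algebra of the linearly oriented
quiver with $r$ vertices.  So the subcategory is equivalent to the
category of perfect complexes over this hereditary algebra.  Every such
complex is a sum of suspensions of indecomposable modules, and these
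correspond to the $I(x_{i},x_{j})$.
\end{proof}

For a set $G$ of intervals, let $A(\Gamma ,G)$ be the full DG
subcategory of complexes of $\Gamma$-modules whose objects are the
resolutions $p_{x}\to p_{y}$ of the elements of $G$.  If $G$ generates
$\cat{T}(\Gamma)$, then Keller's theorem~\cite[Section~4]{Keller} gives
an equivalence
\[
\cat{D}(A(\Gamma ,G))\simeq \cat{T}(\Gamma)
\]
that takes the representable modules to the elements of $G$.

Left modules have a similar description.  Let $G^{\op}$ be the set of
intervals of $\Gamma^{\op}$ with the same pairs of endpoints as the
elements of $G$.  The duality between finitely generated projective
$\Gamma$-modules and $\Gamma^{\op}$-modules takes the resolution of
$I(x,y)$ to the desuspension of the resolution of $I(y,x)$.  Hence
\begin{equation}\label{eq-op}
A(\Gamma ,G)^{\op}\cong A(\Gamma^{\op},G^{\op}).
\end{equation}
The set $G$ generates $\cat{T}(\Gamma)$ if and only if the thick
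subcategory it generates contains all intervals.  This condition is
self-dual, so it also implies that $G^{\op}$ generates
$\cat{T}(\Gamma^{\op})$.

\section{Perfect coefficient rings}\label{sec-perfect}

In this section we choose a set of intervals with so much symmetry that
it can be folded up into just four generators.  It helps to draw
intervals as chords of a disk, as is customary for quivers of type $A$
(see~\cite{CCS}, for example).  Given two points on a circle, the
horizontal chord through one of them meets the vertical chord through
the other, while two different horizontal chords never meet.  We
imitate this configuration.

Let $\Lambda$ be the free group on generators $s_{\alpha}$, for
$\alpha <\omega_{\omega}$.  Give $\Lambda$ an invariant total order in
which the $s_{\alpha}$ increase with $\alpha$; the Magnus
ordering~\cite[Chapter~3]{Clay-Rolfsen} does this, for a suitable order
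on the variables.  Let $\Gamma$ be the ordered sum
\[
\Gamma =\Lambda^{\op}+\Lambda +\Lambda^{\op}+\Lambda ,
\]
where $\op$ reverses the order, and write $\lambda_{i}$ for the copy of
$\lambda \in \Lambda$ in the $i$th summand.  If $\lambda <\mu$, then
\begin{equation}\label{eq-grid}
\mu_{1}<\lambda_{1}<\lambda_{2}<\mu_{2}<\mu_{3}<\lambda_{3}
<\lambda_{4}<\mu_{4}.
\end{equation}
Call $I(\lambda_{1},\lambda_{2})$ and $I(\lambda_{3},\lambda_{4})$
\textbf{horizontal}, and $I(\lambda_{2},\lambda_{3})$ and
$I(\lambda_{1},\lambda_{4})$ \textbf{vertical}.  Let $G$ be the set of
all horizontal and vertical intervals.

\begin{proposition}\label{prop-grid}
The set $G$ generates $\cat{T}(\Gamma)$, and the ideal $J$ of $G_{*}$
has $J^{2}=0$.  With respect to $G$, we have
$\ghdim \cat{T}(\Gamma)\leq 1$, but $\pdim X$ is unbounded as $X$ runs
through $\cat{T}(\Gamma)$.
\end{proposition}

\begin{proof}
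We first show that every interval is a retract of the cofiber of a map
between suspensions of elements of $G$.  By Lemma~\ref{lem-compact},
this proves that $G$ generates and that the ghost dimension is at most
$1$.  Let the endpoints be $\lambda_{i}$ and $\mu_{j}$, in either
order, where $\lambda \leq \mu$.  If $\lambda =\mu$, the interval is in
$G$ or is an extension of two elements of $G$.  If $\lambda <\mu$,
consider the vertical interval with endpoint $\lambda_{i}$ and the
horizontal interval with endpoint $\mu_{j}$.  By~\eqref{eq-grid}, these
are $I(a,c)$ and $I(b,d)$, in some order, with $a<b<c<d$.  Our interval
is one of $I(a,d)$, $I(b,c)$, $I(a,b)$, and $I(c,d)$.  The first two
appear in the exact sequence
\[
0\to I(a,c)\to I(a,d)\oplus I(b,c)\to I(b,d)\to 0.
\]
The other two are the kernel and cokernel of the nonzero map
$I(a,c)\to I(b,d)$.  Since $\Ext^{2}$ vanishes between intervals, the
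cofiber of this map is $\Sigma I(a,b)\oplus I(c,d)$.

Two distinct horizontal intervals have no common endpoint, and are
nested or disjoint.  By~\eqref{eq-hom} there are no nonzero maps of any
degree between them.  The same holds for vertical intervals.  So a
nonzero composite of two maps in $J$ would have to be an endomorphism,
and $J$ contains no nonzero endomorphisms.  Thus $J^{2}=0$.

Finally, fix a point $o$ in the first summand of $\Gamma$, and let
$\Gamma '=\{x\mid x>o\}$.  Given a finite $n$, the points
$(s_{\alpha})_{2}$ for $\alpha <\omega_{n}$ generate an initial segment
$S$ of $\Gamma '$ of cofinality $\aleph_{n}$.  Let
$N_{0}=k_{S},N_{1},N_{2},\dotsc$ be the syzygies in a projective
resolution of $k_{S}$ over $\Gamma '$.  By Lemma~\ref{lem-Mitchell},
they are all flat, and the composite of connecting maps
\[
N_{0}\to \Sigma N_{1}\to \dotsb \to \Sigma^{n+1}N_{n+1}
\]
is nonzero.  Extend by zero to $\Gamma$.  The result lies in
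$\cat{T}(\Gamma)$, and the composite is still nonzero, as we see by
restricting to $\Gamma '$.  Each $N_{i}$ is now a filtered colimit of
finite sums of intervals $I(o,x)$, so every map from a compact object
to $N_{i}$ factors through such a finite sum.  But
$\Ext^{1}(I(o,x),N_{i+1})=0$ by~\eqref{eq-les}, since $N_{i+1}(o)=0$.
So the connecting maps are phantom, and in particular are ghosts.
Hence $\pdim N_{0}\geq n+1$.
\end{proof}

We now divide by the action of $\Lambda$, using the usual dictionary
between free group actions and group gradings.  Because $\Lambda$ is a
free group, the ghost dimension stays finite.

\begin{theorem}\label{thm-perfect}
There is a DG algebra $E$ such that $E_{*}$ has an ideal $J$ with
$J^{2}=0$ and $E_{*}/J\cong k^{4}$, and such that
\[
\ghdim E\leq 3 \quad \text{and} \quad \cdim E=\rgldim E=\infty .
\]
\end{theorem}

Note that $E_{*}$ is semiprimary, so it is perfect on both sides.

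\begin{proof}
Left multiplication in each summand gives an order-preserving action of
$\Lambda$ on $\Gamma$, and so an action on the DG category
$A=A(\Gamma ,G)$.  The action on objects is free, with four orbits, for
which we choose representatives $g_{1},\dotsc ,g_{4}$.  Define
\[
E=\bigoplus_{\lambda \in \Lambda}E^{\lambda}, \qquad
E^{\lambda}=\bigoplus_{i,j}A(\lambda g_{i},g_{j}).
\]
The product of $a\in E^{\lambda}$ and $b\in E^{\mu}$ is
$a\circ \lambda (b)\in E^{\lambda \mu}$, and the unit is the sum of the
identity maps $e_{i}$ of the $g_{i}$.  Proposition~\ref{prop-grid}
shows that $E_{*}$ has the stated form.  Lemma~\ref{lem-flat}(2),
applied to the generators $e_{i}E$, then gives $\cdim E=\rgldim E$.

A DG $A$-module $Y$ is the same thing as a $\Lambda$-graded DG
$E$-module, with $Y^{\lambda}=\bigoplus_{i}Y(\lambda g_{i})$.  Let $U$
be the functor that forgets the $\Lambda$-grading.  If $X$ is a DG
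$E$-module and $L$ is a right $k\Lambda$-module, make $X\otimes L$ into
a DG $E$-module by
\[
(x\otimes \ell)b=xb\otimes \ell \mu \quad \text{for } b\in E^{\mu}.
\]
Let $VX$ be $X\otimes k\Lambda$, graded by
$(VX)^{\lambda}=X\otimes \lambda$.  The functors $U$ and $V$ induce
exact coproduct-preserving functors between $\cat{D}(A)$ and
$\cat{D}(E)$.  The first takes each representable module to some
$e_{i}E$, and $VE$ is the coproduct of all the representable modules.
So neither functor increases $\pdim$.  Moreover, $Y$ is a retract of
$VUY$: the inclusion sends $y\in Y^{\lambda}$ to $y\otimes \lambda$,
and the retraction sends $y\otimes \lambda$ to the component of $y$ in
$Y^{\lambda}$.  Therefore $\pdim UY=\pdim Y$, and
Proposition~\ref{prop-grid} gives $\rgldim E=\infty$.

It remains to bound the ghost dimension.  Any $Y\in \cat{D}(A)$ is
represented by a semifree module, which is the filtered union of its
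finite semifree submodules $C$.  So every map from a compact $E$-module
to $UY$ factors through some $UC$.  This object is compact, and
$\pdim UC\leq 1$ by Proposition~\ref{prop-grid}.

Now let $X$ be a compact $E$-module.  Since $\Lambda$ is free, there is
an exact sequence
$0\to \bigoplus_{\alpha}k\Lambda \to k\Lambda \to k\to 0$ of right
$k\Lambda$-modules.  Tensoring it with $X$ gives an exact triangle
\[
UY_{1}\to UY_{0}\to X\to \Sigma UY_{1},
\]
where $Y_{0}=VX$ and $Y_{1}=\bigoplus_{\alpha}VX$.  The last map
factors through a compact $B_{1}$ with $\pdim B_{1}\leq 1$.  The fiber
$X'$ of $X\to B_{1}$ is compact, and $X'\to X$ lifts to $UY_{0}$, so it
factors through some $B_{0}$ with $\pdim B_{0}\leq 1$.  A composite of
two ghosts out of $X$ thus vanishes on $X'$, and so factors through
$B_{1}$.  Two further ghosts make it zero.  Hence $\pdim X\leq 3$.
\end{proof}

\section{Constructible dimension}\label{sec-con}

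To obtain exact values, we choose the intervals differently.  Fix $n$
with $0\leq n\leq \omega$, and interpret $n+2$ as $\infty$ when
$n=\omega$.  Let $\kappa =\omega_{n}$, and now put
\[
\Gamma =M+W, \quad \text{where } M=\kappa^{\op} \text{ and }
W=\kappa +1.
\]
Thus $M$ has no least element and no infinite increasing sequence, and
$\Gamma$ has a largest element, which we call $z$.  Choose a function
$f\colon M\to \Gamma$ such that $f(m)>m$ for all $m$, and
\begin{equation}\label{eq-f}
\text{for all } x,y\in \Gamma \text{ there is an } m\in M
\text{ with } m\leq x \text{ and } f(m)=y.
\end{equation}
To construct $f$, partition $M$ into subsets $M_{y}$ of cardinality
$\kappa$, one for each $y\in \Gamma$.  None of these has a lower bound
in $\Gamma$.  For $m\in M_{y}$, let $f(m)=y$ if $m<y$, and let $f(m)=z$
otherwise.  We take $G$ to be the set of intervals
\[
g_{m}=I(m,f(m)), \quad m\in M.
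\]
So each point is the right endpoint of many generators, but is the left
endpoint of at most one.  Ghosts and dimensions in $\cat{T}(\Gamma)$
are taken with respect to $G$.

\begin{lemma}\label{lem-sparse}
\begin{enumerate}
\item Every ghost in $\cat{T}(\Gamma)$ is zero on homology.  In
particular, $G$ generates $\cat{T}(\Gamma)$.
\item If the complexes $X$ and $Y$ vanish on $M$, then every map
$X\to Y$ that is zero on homology is a ghost.
\item Every flat object of $\cat{T}(\Gamma)$ is projective.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X\in \cat{T}(\Gamma)$ and $\xi \in H_{j}X(y)$.  By~\eqref{eq-f},
there is an $m$ with $f(m)=y$ such that $\xi$ restricts to zero in
$H_{j}X(m)$.  By~\eqref{eq-les}, $\xi$ comes from a map
$\Sigma^{j}g_{m}\to X$, so every ghost out of $X$ kills $\xi$.  If
$X_{*}=0$, the identity of $X$ is a ghost, so $X=0$.  This proves
part~(1).

If $X$ vanishes on $M$, then~\eqref{eq-les} identifies the group of
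maps $\Sigma^{j}g_{m}\to X$ naturally with $H_{j}X(f(m))$.  This gives
part~(2).

For part~(3) we check the hypothesis of Lemma~\ref{lem-flat}(2).
Suppose $g_{m_{0}}\to g_{m_{1}}\to \dotsb$ is a sequence of homogeneous
maps in $J$, all of whose composites are nonzero.  Since $\Ext^{i}$
vanishes between intervals for $i\geq 2$, at most one of the maps has
nonzero degree.  By~\eqref{eq-hom}, we then have $m_{i}<m_{i+1}$ for
all large $i$, which cannot happen in $M$.
\end{proof}

On the opposite side, by contrast, flat objects are abundant.

\begin{proposition}\label{prop-opposite}
With respect to $G^{\op}$, we have
$\cdim \cat{T}(\Gamma^{\op})\leq 1$.
\end{proposition}

\begin{proof}
In this proof, all modules and inequalities refer to $\Gamma^{\op}$.
Thus $z$ is the least element, and $\cat{T}(\Gamma^{\op})$ consists of
the $X$ for which $X(z)$ is acyclic.  The generators are the
$I(f(m),m)$, and~\eqref{eq-f} says that for all $x$ and $y$ there is an
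$m\geq y$ with $f(m)=x$.

Call a module $N$ \textbf{flabby} if $N(z)=0$ and all of its
restriction maps are onto.  We claim that a flabby module is a flat
object of $\cat{T}(\Gamma^{\op})$.  By~\eqref{eq-les}, there are no
nonzero maps $\Sigma^{j}I(x,y)\to N$ for $j\neq 0$, and a map
$I(x,y)\to N$ is an element $\xi \in N(y)$ that restricts to zero in
$N(x)$.  Choose $m\geq y$ with $f(m)=x$, and lift $\xi$ to $N(m)$.
This extends the map over the inclusion of $I(x,y)$ in the generator
$I(x,m)$.  The claim now follows from Lemma~\ref{lem-compact} and
Lemma~\ref{lem-flat}(1).

Represent $X\in \cat{T}(\Gamma^{\op})$ by a complex of projective
modules.  The restriction maps of a projective module are injective, so
$X$ embeds in the constant complex with value $X(z)$, which is acyclic.
The quotient $Y$ is therefore isomorphic to $\Sigma X$ in the derived
category, and its terms are flabby.  Let $B\subseteq Y$ be the
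subcomplex of boundaries.  Both $B$ and $Y/B$ have zero differential,
and their terms are quotients of terms of $Y$, so are flabby.  Thus $B$
and $Y/B$ are coproducts of suspensions of flat objects, and the exact
sequence $0\to B\to Y\to Y/B\to 0$ shows that $\cfdim X\leq 1$.
\end{proof}

\begin{theorem}\label{thm-example}
Suppose $0\leq n\leq \omega$, and let $E=A(\Gamma ,G)^{+}$.  Then $E$
has cardinality $\aleph_{n}$, its homology is concentrated in degrees
$0$ and $-1$, and
\[
\ghdim E=\cdim E^{\op}=1, \qquad \cdim E=\rgldim E=n+2.
\]
Moreover, there is an $X\in \cat{D}(E)$ with $\fdim X=1$ and
$\cfdim X=n+2$.
\end{theorem}

\begin{proof}
The cardinality is clear, and the claim about homology follows
from~\eqref{eq-hom}.  We identify $\cat{T}(\Gamma)$ with a subcategory
of $\cat{D}(E)$ by Proposition~\ref{prop-unit}.

We begin with the upper bounds.  Apply Proposition~\ref{prop-known}(1)
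to $\cat{D}(\Gamma)$ with the generators $p_{y}$.  It says that, if
$\pd H_{j}X\leq r$ for all $j$, then every composite out of $X$ of
$r+1$ maps that are zero on homology vanishes.  By
Lemma~\ref{lem-sparse}(1), it follows that
\begin{equation}\label{eq-bound}
\pdim X\leq \sup_{j}\pd H_{j}X \quad \text{for all }
X\in \cat{T}(\Gamma).
\end{equation}
Intervals have projective dimension at most $1$ as $\Gamma$-modules, so
Lemma~\ref{lem-compact} and Proposition~\ref{prop-unit}(3) give
$\ghdim E\leq 1$.

Suppose $n$ is finite.  Let $Q\to Y$ be a map in $\cat{T}(\Gamma)$ with
$Q$ projective and $Q_{*}\to Y_{*}$ onto, and let $Y'$ be its cofiber.
Then $Y\to Y'$ is a ghost, so is zero on homology, and we have exact
sequences
\[
0\to H_{j+1}Y'\to H_{j}Q\to H_{j}Y\to 0.
\]
Here $H_{j}Q$ is a retract of a sum of intervals, so
$\pd H_{j}Q\leq 1$, while $\pd H_{j}Y\leq n+2$ by
Lemma~\ref{lem-Mitchell}.  Hence $\pd H_{j+1}Y'\leq n+1$, and
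$\pdim Y'\leq n+1$ by~\eqref{eq-bound}.
Proposition~\ref{prop-unit}(4) now gives
\[
\cdim E\leq \rgldim E\leq n+2.
\]

For the lower bound, let $n$ be arbitrary, and let $j\leq n$ be finite.
Let $S_{j}$ be the simple $W$-module supported at the point
$\omega_{j}\in W$.  The exact sequence of $W$-modules
\[
0\to k_{[0,\omega_{j})}\to p_{\omega_{j}}\to S_{j}\to 0
\]
and Lemma~\ref{lem-Mitchell} show that $\pd S_{j}=j+2$.  So the
connecting maps of a projective resolution give a nonzero composite
\[
S_{j}\to \Sigma N_{1}\to \dotsb \to \Sigma^{j+2}N_{j+2}
\]
in $\cat{D}(W)$, in which each map is zero on homology.  Extend by zero
to $\Gamma$.  The composite remains nonzero, as we see by restricting
to $W$, and each map is a ghost by Lemma~\ref{lem-sparse}(2).  By
Lemma~\ref{lem-sparse}(3),
\[
\cfdim S_{j}=\pdim S_{j}\geq j+2.
\]
Let $X$ be the coproduct of the $S_{j}$ over all finite $j\leq n$.
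Then $\cfdim X\geq n+2$, and so
\[
\cfdim X=\cdim E=\rgldim E=n+2.
\]

In particular $X$ is not flat, so $1\leq \fdim X\leq \ghdim E\leq 1$.
Finally, $\cdim E^{\op}\leq 1$ by~\eqref{eq-op} and
Propositions~\ref{prop-opposite} and~\ref{prop-unit}(3), while
$\cdim E^{\op}\geq \ghdim E^{\op}=1$ by Proposition~\ref{prop-known}.
\end{proof}

One might hope to rescue the equality $\cdim E=\ghdim E$ by assuming
that $E_{*}$ is countable or coherent.  The case $n=0$ shows that even
both assumptions together are not enough.

\begin{proposition}\label{prop-coherent}
There is a DG algebra $E$ with $\ghdim E=1$ and $\cdim E=2$ for which
the graded ring $E_{*}$ is countable and right coherent.
\end{proposition}

\begin{proof}
Take $n=0$ in Theorem~\ref{thm-example}.  A map of finitely generated
free $E_{*}$-modules is realized by a map of compact objects, and its
kernel is a quotient of the homotopy of the fiber.  So it suffices to
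show that $X_{*}$ is finitely generated for every compact $X$.  By
Proposition~\ref{prop-unit}(2) and Lemma~\ref{lem-compact}, we may take
$X=I(x,y)$.  Choose $m_{0}\leq x$ with $f(m_{0})=y$.  If $m\leq m_{0}$,
then~\eqref{eq-hom} shows that every nonzero homogeneous map from
$g_{m}$ to $X$ has degree $0$ and factors through the surjection
$g_{m_{0}}\to X$.  Only finitely many $m\in M$ are larger than $m_{0}$,
and each of them contributes at most one more generator.
\end{proof}

We can now prove the main theorem.  Its first paragraph assembles known
results from~\cite{HL-weak} and~\cite{BvdB}.  Parts~(1) and~(2), which
are new, show that those results are the only constraints.

\begin{theorem}\label{thm-main}
For every $S$-algebra or ordinary ring $E$, we have
\[
\Rdim E=\ghdim E=\ghdim E^{\op}\leq \cdim E\leq \rgldim E,
\]
and $\cdim E=0$ if $\ghdim E=0$.

Let $a,b,b',c\in \{0,1,\dotsc ,\infty \}$.
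\begin{enumerate}
\item There is an $S$-algebra $E$ with
\[
\ghdim E=a, \qquad \cdim E=b, \qquad \rgldim E=c
\]
if and only if $a=b=0$ or $1\leq a\leq b\leq c$.
\item There is an $S$-algebra $E$ with
\[
\ghdim E=a, \qquad \cdim E=b, \qquad \cdim E^{\op}=b'
\]
if and only if $a=b=b'=0$ or $1\leq a\leq \min \{b,b'\}$.
\end{enumerate}
In both cases, $E$ can be taken to be a DG algebra over $\F_{2}$ whose
homology is concentrated in degrees $0$ and $-1$.
\end{theorem}

\begin{proof}
By~\cite[Proposition~2.2.4]{BvdB}, a compact object that can be built
in $n$ steps from a set of compact objects, using suspensions, retracts
and arbitrary coproducts, can be built in $n$ steps using only finite
coproducts.  Hence $\Rdim E=\ghdim E$.  The rest of the first paragraph
follows from parts~(2) and~(3) of Proposition~\ref{prop-known}.  This
also proves that the conditions in parts~(1) and~(2) are necessary.

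For sufficiency, note that
$\cat{D}(E\times E')\simeq \cat{D}(E)\times \cat{D}(E')$, and that an
object is compact, projective, or flat if and only if both of its
components are.  So each of our dimensions takes a finite product of DG
algebras to the maximum over the factors.  We use three kinds of
factors.

Let $P(a)$ be the polynomial ring over $k$ on $a$ variables.  By
Proposition~\ref{prop-known}(4), all of its dimensions are $a$, on both
sides.

Let $B(c)$ be a Boolean ring of global dimension $c$.  We can take
$B(0)=k$, the free Boolean ring on $\aleph_{c-1}$ generators if
$0<c<\infty$~\cite{Pierce}, and the product of $\aleph_{\omega}$ copies
of $k$ if $c=\infty$~\cite{Osofsky-card}.  These are the rings used
in~\cite{Stevenson}.  Boolean rings are von Neumann regular, so
$\ghdim B(c)=\cdim B(c)=0$.

Finally, for $2\leq b\leq \infty$, let $C(b)$ be the DG algebra of
Theorem~\ref{thm-example} with $n+2=b$, and let $C(0)=C(1)=k$.  Under
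the stated conditions, $b\leq 1$ implies $a=b$, and $b\geq 2$ implies
$a\geq 1$, and similarly for $b'$.  It follows that
\[
P(a)\times C(b)\times B(c) \quad \text{and} \quad
P(a)\times C(b)\times C(b')^{\op}
\]
have the dimensions required in parts~(1) and~(2), respectively.
\end{proof}

\end{document}
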